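# A Hautus test for stabilization and controllability of integral delay equations and hyperbolic networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give necessary and sufficient frequency conditions for exponential stabilization, finite-time stabilization, null controllability and exact controllability of linear integral delay equations. The dimensions are arbitrary, the delays may be incommensurate, and the principal part may be unstable. The same conditions apply to networks of one-dimensional hyperbolic balance laws with arbitrary topology and arbitrary finite-dimensional actuation. They do not depend on the state space $L^p$, $1\le p\le\infty$, and all controllers have finite memory. The main tool is a new corona theorem for compactly supported measures.

## 1. Introduction

### 1.1 Notation and systems

Measures are matrix-valued measures on $\mathbb R$. We write $\|\mu\|$ for the total variation, $\mu^a$ for the atomic part, and $\hat\mu(s)=\int e^{-st}\mu(dt)$. Products of measures and signals are convolutions, except that $e^{rt}$, $t$ and indicator functions act pointwise. A constant matrix is identified with a multiple of $\delta_0$.

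Let $\mathcal E$ be the algebra of finite sums of point masses plus compactly supported $L^2$ densities. Its closure $\mathcal A$ in total variation consists of the finite measures with no singular continuous part. A measure is *causal* if it is carried by $[0,\infty)$, and *strictly causal* if it is carried by $(0,\infty)$. If $A$ is strictly causal and $e^{-rt}A$ is finite for some $r$, then $\|e^{-rt}A\|<1$ for large $r$. Hence $I-A$ has a locally finite causal inverse.

**Integral delay equations (IDEs).** Consider
$$w(t)=\int A(d\theta)\,w(t-\theta)+\int B(d\theta)\,u(t-\theta),\qquad w(t)\in\mathbb R^n,\ u(t)\in\mathbb R^m. \tag{1}$$
Here $A,B$ are real with entries in $\mathcal E$, $A$ is strictly causal and $B$ is causal. Put $Q=I-A$ and $\Delta=[Q,-B]$. The *principal part* is the equation $w=A^aw$.

If $B$ contains delays, the input history belongs to the state, and we append the equation $w'=u$ to (1). Up to constant row and column operations, this replaces $\Delta$ by $\operatorname{diag}(\Delta,I)$, which does not affect the conditions on $\kappa$ below. We therefore work in the following normal form:

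* $B$ is constant, and column $j$ of $A$ is carried by $(0,\tau_j]$.
* The state is $w_t=(w_j(t+\cdot))_j\in\prod_jL^p(-\tau_j,0)$.

Let $K$ be the matrix whose $j$-th column is the $j$-th column of $A(\{\tau_j\})$. The measured signal is $\bar w=w$.

**Hyperbolic networks.** Consider, for $x\in(0,1)$,
$$\partial_ty+\Lambda(x)\partial_xy=\Sigma(x)y+\Gamma(x)u(t),\qquad y_{\rm in}(t)=Ky_{\rm out}(t)+Bu(t). \tag{2}$$
Here $\Lambda=\operatorname{diag}(\lambda_1,\dots,\lambda_n)$ is Lipschitz and invertible on $[0,1]$, $\Sigma,\Gamma\in L^\infty$, and $K,B$ are arbitrary real matrices. The vectors $y_{\rm in},y_{\rm out}$ collect the values of the components at their inflow and outflow ends.

The components are partitioned into edges, and $\Sigma_{ij}=0$ if $i,j$ lie on different edges. Two speeds on the same edge are either identical or nowhere equal. The state is $y(t)\in L^p(0,1)^n$. We put $\tau_j=\int_0^1dx/|\lambda_j|$ and $\bar w=(y_{\rm out},u)$.

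For (2), $\hat\Delta(s)$ is the following $n\times(n+m)$ shooting matrix. Given $(w,u)$, the relations $y_{\rm out}=w$, $y_{\rm in}=Kw+Bu$ prescribe boundary vectors $y^0,y^1$ at $x=0,1$. Solve $sy+\Lambda y'=\Sigma y+\Gamma u$ with $y(0)=y^0$, and set
$$\hat\Delta(s)(w,u)=y^1-y(1).$$

**The Hautus function.** For either system define
$$\kappa(r)=\inf_{\operatorname{Re}s=r}\ \min_{|v|=1}|v^*\hat\Delta(s)|,\qquad r\in\mathbb R .$$
In both cases $\Delta$ has entries in $\mathcal E$ (for (2), see Lemma 3), so $\kappa$ is continuous. By the Riemann–Lebesgue lemma and almost periodicity, $\kappa(r)>0$ if and only if $\hat\Delta(s)$ has rank $n$ on the line $\operatorname{Re}s=r$ and the corresponding infimum for $\Delta^a$ is positive.

### 1.2 Previous results

*Stabilization.* Auriol [1] stabilized scalar IDEs with one point delay in the state and one in the input. He assumed a stable principal part and $\operatorname{rank}\hat\Delta(s)=1$ on all of $\mathbb C$, with further hypotheses when the input is purely distributed.

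Braun, Auriol and Brivadis treated vector IDEs with one input, even with countably many point delays [2], and then multi-input hyperbolic systems and networks [3]. They obtain exponential stabilization under a rank condition on a right half-plane. The principal part must be stable, and the controller's memory is not limited to that of the plant.

Older theory gives strong stabilization of difference equations [8] and input–output stabilization by coprime factorization, in general with infinite memory [9]. Null controllability is well understood when one whole end of a hyperbolic system is actuated [10, 11].

*Exact controllability.* Chitour, Fueyo, Mazanti and Sigalotti [4] and Fueyo and Chitour [5] obtained a Hautus criterion in $L^1$ for equations with point delays only. It was transferred in [6] to hyperbolic systems without in-domain coupling. With distributed delays, Fueyo [7] proved that a Hautus condition is necessary in $L^1$. He left sufficiency open because it requires an unsolved corona problem.

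The corona theorem for compactly supported distributions [12, 13] does not suffice for this purpose, since its solutions lose derivatives.

### 1.3 New results

Call a system *$\omega$-stabilizable in $L^p$* if there is $\omega'>\omega$ such that every initial state admits a control for which the norm of the state and $\|u\|_{L^p(t,t+1)}$ are $O(e^{-\omega't})$. Throughout, $p\in[1,\infty]$.

**Theorem A (exponential stabilization).** *For (1) or (2) and any $\omega\in\mathbb R$, the following are equivalent.*

* *(a) $\kappa(r)>0$ for all $r\ge-\omega$.*
* *(b) The system is $\omega$-stabilizable in $L^p$ for some $p$.*
* *(c) There are $\omega'>\omega$ and a real strictly causal $F$ with entries in $\mathcal E$ such that, in every $L^p$, the closed loop with $u=F\bar w$ is bounded by $Ce^{-\omega't}$ times its initial data.*

*For (1), $F$ can be chosen as a static state feedback: its $j$-th column is carried by $(0,\tau_j]$ and has a smooth density. It can be chosen without atoms if and only if, in addition,*
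$$\inf_{\operatorname{Re}s\ge-\omega}|\det\widehat{Q^a}(s)|>0. \tag{3}$$

**Theorem B (finite-time stabilization).** *For (1) or (2), the following are equivalent.*

* *(a) There are $c,L>0$ such that*
$$\kappa(r)\ge ce^{-L|r|}\qquad(r\in\mathbb R). \tag{N}$$
* *(b) For some $p$, every $L^p$ state can be steered to zero in finite time by an $L^p$ control.*
* *(c) There are a time $T_0$ and real, strictly causal, compactly supported $X',Y$ with entries in $\mathcal A$ such that the controller*
$$\xi=\bar w-X'\xi,\qquad u=Y\xi \tag{4}$$
*makes every closed-loop solution vanish for $t\ge T_0$, in every $L^p$.*

**Theorem C (exact controllability).** *For (1) or (2), the following are equivalent.*

* *(a) $\kappa(r)>0$ for all $r\in\mathbb R$, and $\operatorname{rank}[K,B]=n$.*
* *(b) The system is exactly controllable in some time in some $L^p$.*
* *(c) It is exactly controllable in time $T=\tau_1+\dots+\tau_n$ in every $L^p$.*

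**Theorem D (corona theorem).** *A matrix $\Delta\in\mathcal E^{n\times k}$ has a right inverse among compactly supported measures if and only if it satisfies (N). The right inverse can be taken with entries in $\mathcal A$, and real if $\Delta$ is real.*

Theorem A removes the stability hypothesis on the principal part in [1–3]. For the scalar equation of [1], it shows that a controller of exactly the form proposed there exists if and only if the two entries of $\hat\Delta$ have no common zero in $\operatorname{Re}s\ge0$. This includes purely distributed inputs with rationally independent delays, which [1] left open.

To my knowledge, Theorem B is the first necessary and sufficient condition for null controllability or finite-time stabilization of either class. Theorems C and D supply the sufficiency and the corona theorem missing in [7], and extend [6] to coupled balance laws. The time $T$ cannot be lowered in general, as the chain $w_1=u$, $w_{j+1}(t)=w_j(t-\tau_j)$ shows.

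There are three limitations. The time $T_0$ is not claimed to be optimal. The controller (4) may contain countably many summable point delays. No robustness to small loop delays is claimed; an unstable principal part is a known obstruction to it [19].

## 2. A Wiener lemma with polynomial bounds

Inverses in the Wiener algebra cannot in general be bounded in terms of a lower bound for the Fourier transform [14]. In $\mathcal E$, a counting argument gives such a bound, on the half-line as well as on the line.

Write $H^\sharp(E)=H(-E)^*$. Let $J$ be $\mathbb R$ or $(0,\infty)$, and let $P$ denote restriction to $J$.

**Lemma 1.** *Let $H\in\mathcal E^{n\times k}$ be supported in $[-R,R]$, and causal if $J=(0,\infty)$. Suppose it has at most $d$ atoms and density $h$, with $\|H\|\le1$ and $\|h\|_2\le1$. Assume that, for some $0<\eta\le\frac12$,*
$$\|P(H^\sharp\zeta)\|_2\ge\eta\|\zeta\|_2\qquad(\zeta\in L^2(J)^n). \tag{5}$$
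*Then for each $\mu\in\mathcal E^n$ carried by $J$ there is $Z\in\mathcal A^n$ carried by $J$ with*
$$H\,P(H^\sharp Z)=\mu,\qquad \|(1+|t|)Z\|\le C(d,R,\mu)\,\eta^{-d-7}.$$
*If $H$ and $\mu$ are real, so is $Z$.*

*Proof.* Let $\mathcal T\nu=\nu-HP(H^\sharp\nu)$, and define $\mathcal T_a$ in the same way from $H^a$. Put $\rho=1-\eta^2$. By (5), $0\le\mathcal T\le\rho$ as an operator on $L^2(J)^n$.

We claim that $0\le \mathcal T_a\le\rho$ on $\ell^2(J)^n$, where $J$ carries counting measure. Let $\alpha$ be finitely supported in $J$, and apply (5) to $\zeta=\alpha*\varepsilon^{-1/2}1_{(-\varepsilon,0)}$. For small $\varepsilon$,
$$\|\zeta\|_2=\|\alpha\|_{\ell^2},\qquad \|P((H^a)^\sharp\zeta)\|_2=\|P((H^a)^\sharp\alpha)\|_{\ell^2},\qquad \|h^\sharp\zeta\|_2\le\varepsilon^{1/2}\|\alpha\|.$$
Letting $\varepsilon\to0$ gives (5) for $H^a$ on $\ell^2(J)^n$, which proves the claim.

Write $\mathcal T^l\mu=\alpha_l+\beta_l\,dt$, where $\alpha_l=\mathcal T_a^l\mu^a$. Let $\theta_1,\dots,\theta_d$ be the positions of the atoms of $H$. Each atom of $\alpha_l$ lies at an atom of $\mu$ shifted by $\sum n_i\theta_i$, with integers $|n_i|\le l$. So $\alpha_l$ has at most $C(l+1)^d$ atoms, and Cauchy–Schwarz gives
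$$\|\alpha_l\|\le C(l+1)^{d/2}\rho^l.$$
Next, $\beta_{l+1}=\mathcal T\beta_l+(\mathcal T-\mathcal T_a)\alpha_l$, so $\|\beta_{l+1}\|_2\le\rho\|\beta_l\|_2+2\|\alpha_l\|$. As $\rho\ge\frac34$, this gives $\|\beta_l\|_2\le C(l+1)^{d/2+1}\rho^l$.

Finally, $\mathcal T^l\mu$ is supported in $|t|\le C(l+1)$. Therefore
$$\|(1+|t|)\mathcal T^l\mu\|\le C(l+1)^{(d+5)/2}\rho^l.$$
The series $Z=\sum_{l\ge0}\mathcal T^l\mu$ converges, has the stated bound, and satisfies $(I-\mathcal T)Z=\mu$. ∎

## 3. Proof of Theorem D

If $\Delta G=I$ and $G$ is supported in $[-L,L]$, then $|\hat G(s)|\le\|G\|e^{L|\operatorname{Re}s|}$. This gives (N). Conversely, assume (N).

**Step 1: reduction to a row.** Let $\Delta_S$ run over the $n\times n$ submatrices of $\Delta$, and let $f$ be the row with entries $f_S=\det\Delta_S$. By Cauchy–Binet,
$$|\hat f(s)|^2=\det(\hat\Delta(s)\hat\Delta(s)^*)\ge\kappa(\operatorname{Re}s)^{2n},$$
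so $f$ satisfies (N). Suppose $fg=1$. Then a right inverse of $\Delta$ is
$$G=\sum_S g_S\,\iota_S\operatorname{adj}\Delta_S, \tag{6}$$
where $\iota_S$ is the coordinate inclusion. If $\Delta$ is real, we take the real part. It remains to find a compactly supported $g$. Let $f$ be supported in $[-R,R]$.

**Step 2: a solution for each exponential weight.** Put $f^r=e^{-rt}f$. Apply Lemma 1 with $J=\mathbb R$, $\mu=\delta_0$ and $H=f^r/(Ce^{R|r|})$. By Plancherel and (N), (5) holds with $\eta\ge ce^{-C|r|}$. Thus $f^r(f^r)^\sharp$ has an inverse $W^r$ in the Banach algebra
$$\mathcal A_1=\{\mu\in\mathcal A:\|(1+|t|)\mu\|<\infty\},$$
of norm at most $Ce^{C|r|}$.

The map $r\mapsto f^r$ is $C^1$ into $\mathcal A_1$, and $\partial_rW^r=-(W^r)^2\,\partial_r(f^r(f^r)^\sharp)$. Hence $\gamma^r=(f^r)^\sharp W^r$ is $C^1$ into $\mathcal A_1$, and both $\gamma^r$ and $\partial_r\gamma^r$ have norm at most $Ce^{C|r|}$.

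Set $g^r=e^{rt}\gamma^r$. This is a $C^1$ function of $r$ for the total variation on each compact interval, with derivative $\dot g^r=e^{rt}(t\gamma^r+\partial_r\gamma^r)$. We have
$$fg^r=1,\qquad f\dot g^r=0.$$

**Step 3: removing the tails.** This step is a time-domain version of Hörmander's Koszul complex argument [12]. In the algebra $e^{rt}\mathcal A$, define the antisymmetric matrix
$$b^r=\dot g^r(g^r)^{\mathsf T}-g^r(\dot g^r)^{\mathsf T}.$$
Then $b^rf^{\mathsf T}=\dot g^r$. By Step 2, there is $\ell\ge1$ with
$$\|e^{-rt}g^r\|+\|e^{-rt}b^r\|\le Ce^{(\ell-1)|r|}.$$
So $g^r$ and $b^r$ have variation at most $Ce^{-|r|}$ on $(-\infty,-\ell)$ when $r\ge0$, and on $(\ell,\infty)$ when $r\le0$. Define
$$\beta=\int_0^\infty1_{(-\infty,-\ell)}\,b^r\,dr-\int_{-\infty}^01_{(\ell,\infty)}\,b^r\,dr,\qquad g=g^0+\beta f^{\mathsf T}.$$
The integrands are norm continuous, and the integrals converge in $\mathcal A$. Since $\beta$ is antisymmetric, $fg=1$.

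On $(-\infty,-\ell-R)$ we have
$$\beta f^{\mathsf T}=\int_0^\infty\dot g^r\,dr=-g^0.$$
On $(\ell+R,\infty)$ we have
$$\beta f^{\mathsf T}=-\int_{-\infty}^0\dot g^r\,dr=-g^0.$$
Thus $g$ is supported in $[-\ell-R,\ell+R]$. ∎

## 4. A lemma for the necessity statements

**Lemma 2.** *Let $\Delta$ be compactly supported, $J$ an interval, and $\gamma\in\mathbb R$. Suppose that, for every $f$ in a nonmeagre subset of $L^p(0,1)^n$, the equation $\Delta z=f$ has a solution on $\mathbb R$ supported in $J$ with $e^{-\gamma t}z\in L^1$. Then, for some $c>0$ and all $r$,*
$$\kappa(r)\ge c\,\min(1,e^{-r})\,\inf_{t\in J}e^{(r-\gamma)t}.$$

*Proof.* The pairs $(z,f)$ with $\Delta z=f$, $z\in L^1(J,e^{-\gamma t}dt)$ and $f\in L^p(0,1)^n$ form a Banach space. Its projection to $f$ has nonmeagre range. By the open mapping theorem, every $f$, real or complex, has a solution with $\|e^{-\gamma t}z\|_1\le C\|f\|_p$.

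Let $\operatorname{Re}s=r$ and $|v|=1$. We may assume the infimum in the statement is positive. Take $f(t)=e^{st}v$ on $(0,1)$. Then
$$1=v^*\hat f(s)=v^*\hat\Delta(s)\hat z(s),\qquad |\hat z(s)|\le C\max(1,e^r)\sup_{t\in J}e^{(\gamma-r)t}.$$
The result follows. ∎

## 5. Theorems A and B for integral delay equations

In both theorems, (c)⇒(b) is immediate.

### 5.1 The implications (b)⇒(a)

Given $f\in L^p(0,1)^n$, solve $Qw=f$ from rest, with $u=0$, up to time $1$. Then continue with the control provided by (b). The resulting $z=(w,u)$ satisfies $\Delta z=f$ on $\mathbb R$.

For Theorem A, apply Lemma 2 with $J=[0,\infty)$ and $\gamma=-\omega$.

For Theorem B, $z$ can be taken compactly supported. By Baire's theorem, a single interval $J=[0,T_1]$ serves for a nonmeagre set of $f$. Lemma 2 with $\gamma=0$ gives (N).

### 5.2 Theorem B, (a)⇒(c)

Theorem D gives real compactly supported $X_0,Y_0$ with $QX_0-BY_0=I$. Let $q=\det Q$, which has a causal inverse. Put
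$$Z=1_{(-\infty,0]}(q^{-1}Y_0),\qquad Y=Y_0-qZ,\qquad X=X_0-(\operatorname{adj}Q)BZ.$$
These are compactly supported with entries in $\mathcal A$, and $QX-BY=I$. Moreover, $Y=q\,\big(1_{(0,\infty)}(q^{-1}Y_0)\big)$ is strictly causal. Since $X=Q^{-1}(I+BY)$, so is $X'=X-I$.

Now use the controller (4); this realization is the one used in system level synthesis [16]. Substitution gives an IDE for $(w,\xi)$ with a strictly causal kernel, so the closed loop is well posed in every $L^p$. For $t>0$ we have $w=X\xi$ and $u=Y\xi$. Hence, for $t>\max_j\tau_j$,
$$0=Qw-Bu=(QX-BY)\xi=\xi.$$
As $X$ and $Y$ have compact support, $w$ and $u$ vanish after a fixed time. ∎

### 5.3 Theorem A, (a)⇒(c)

The function $\kappa$ is continuous, and $\kappa(r)\ge\frac12$ for large $r$. So $\kappa$ is bounded below by a positive constant on $[-\omega',\infty)$ for some $\omega'>\omega$. Multiplying all kernels and signals by $e^{\omega't}$, we may assume $\omega'=0$.

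It suffices to find $F$, with the required supports, such that $Q-BF$ has a finite causal inverse. Indeed, on $t>0$ a closed-loop solution is this inverse applied to a function in $L^p(0,\max\tau_j)$ whose norm is at most $C\|w_0\|_p$.

As in linear-quadratic theory, we construct a response of minimal norm and show that a state feedback generates it.

**Step 1: the response.** Carleson's theorem [15] says that finitely many bounded holomorphic functions on a half-plane generate $H^\infty$ if the sum of their moduli is bounded away from zero. Applied to the minors of $\hat\Delta$, together with (6), it gives a right inverse of $\hat\Delta$ in $H^\infty(\operatorname{Re}s>0)$. Thus $\Delta$ maps $L^2(0,\infty)^{n+m}$ onto $L^2(0,\infty)^n$. Let $\mathcal N$ be its kernel.

The adjoint of a surjection is bounded below, so a multiple of $\Delta$ satisfies the hypotheses of Lemma 1 with $J=(0,\infty)$. Applying the lemma to each column of $A$, we get a real finite $Z$ with $\Delta P(\Delta^\sharp Z)=A$. Put
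$$G=\binom XY=\binom I0+P(\Delta^\sharp Z).$$
Then $\Delta G=I$, the entries of $G$ lie in $\mathcal A$, and $X-I$ and $Y$ are strictly causal.

Let $f\in L^2$ have compact support in $(-\infty,0]$. Then $Gf=\Delta^\sharp Zf$ on $t>0$, so
$$\langle Gf,k\rangle=\langle Zf,\Delta k\rangle=0\qquad(k\in\mathcal N). \tag{7}$$

**Step 2: the feedback has the memory of the plant.** Let $F=YX^{-1}$. It is strictly causal and locally finite, it has no singular continuous part, and $(Q-BF)X=I$.

Fix $j$ and $\varphi\in C_c(-\infty,-\tau_j)$. Put
$$f=1_{(-\infty,0)}\big(X^{-1}(\varphi e_j)\big),\qquad z=(w,u)=Gf,\qquad k=1_{(0,\infty)}z.$$
By causality, $w=\varphi e_j$ on $t<0$, so the state at time $0$ is zero. Also $\Delta z=f=0$ on $t>0$. Therefore $k\in\mathcal N$, and (7) gives $\|k\|_2^2=\langle z,k\rangle=0$.

Thus $w=\varphi e_j$ on all of $\mathbb R$, and the continuous function $u=Fw=F(\varphi e_j)$ vanishes for $t\ge0$. Evaluating at $t=0$ and varying $\varphi$ shows that column $j$ of $F$ vanishes on $(\tau_j,\infty)$.

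**Step 3: finitely many delays.** Approximate $F$ in total variation by a real measure with the same support restrictions, finitely many atoms and a smooth density. The invertible elements of the Banach algebra of finite causal measures form an open set. So $Q-BF$ remains invertible, which proves (c).

### 5.4 Feedback without atoms

Assume (a) and (3). By uniform continuity, we can choose $\omega'$ so that (3) also holds at $\omega'$. Normalize again to $\omega'=0$. Step 1 applied to $[Q^a,0]$ shows that $(Q^a)^{-1}$ is finite. Hence $D=\operatorname{diag}(Q^a,I)$ is an automorphism of $L^2(0,\infty)^{n+m}$.

Solve
$$\Delta G'=(A-A^a)(Q^a)^{-1}$$
column by column in real $L^2(0,\infty)$, choosing the solution with $DG'\perp D\mathcal N$. Put
$$G=\binom XY=\binom{(Q^a)^{-1}}0+G'.$$
Then $\Delta G=I$. The space $\mathcal N$ is invariant under right shifts, so for $f$ as in (7),
$$\langle DGf,Dk\rangle=0\qquad(k\in\mathcal N).$$

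In Step 2 we have $Dz=Dk$ on $t>0$. So $Dk=0$, and the same conclusion on the support of $F=YX^{-1}$ follows. This $F$ has an $L^2$ density and no atoms. After a slight decrease of $\omega'$, the measure $X$ is finite, and Step 3 smooths the density.

Conversely, suppose an atomless $F$ satisfies (c). Apply (b)⇒(a) to the closed loop, regarded as a system with zero input matrix. It shows that $|\det(\hat Q-B\hat F)|\ge c>0$ on $\operatorname{Re}s\ge-\omega$. On each vertical line, this determinant differs from the almost periodic function $\det\widehat{Q^a}$ by a function tending to zero. This gives (3). ∎

## 6. Theorems A and B for networks

### 6.1 Preliminaries

Solutions of (2) are understood along characteristics. Put $\mathbf y=(y,u)$. The interior equation becomes
$$\partial_x\mathbf y+a(x)\partial_t\mathbf y=c(x)\mathbf y,\qquad a=\begin{pmatrix}\Lambda^{-1}&0\\0&0\end{pmatrix},\quad c=\begin{pmatrix}\Lambda^{-1}\Sigma&\Lambda^{-1}\Gamma\\0&0\end{pmatrix}.$$
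Let $a_j$ be the diagonal entries of $a$, $\alpha_j(x)=\int_0^xa_j$, and $R=\max_j\|a_j\|_\infty$. With $S(x,x')=\operatorname{diag}(\delta_{\alpha_j(x)-\alpha_j(x')})$, the Dyson series
$$\Phi_x=\sum_{l\ge0}\int_{0<x_1<\dots<x_l<x}S(x,x_l)c(x_l)\cdots S(x_2,x_1)c(x_1)S(x_1,0)\,dx_1\cdots dx_l$$
defines a finite measure supported in $[-R,R]$. Its transform solves $\partial_x\hat\Phi=(c-sa)\hat\Phi$, $\hat\Phi_0=I$.

For $z=(w,u)$, define constant matrices $E_0,E_1$ by $E_iz=(y^i,u)$. Then
$$\binom{\Delta z}0=E_1z-\Phi_1E_0z. \tag{8}$$

We use two standard facts, both obtained by integrating along characteristics and applying Gronwall's inequality.

**(H1)** The problem with boundary condition $y_{\rm in}=Ky_{\rm out}+Bu+g$ is well posed in $L^p$. On a unit time interval, $\sup_t\|y(t)\|_p$ and $\|y_{\rm out}\|_p$ are bounded by a constant times the norms of the initial state, $u$ and $g$. From rest, the map $(u,g)\mapsto y_{\rm out}$ has norm $O(\varepsilon)$ on $L^p(0,\varepsilon)$. Consequently the feedback loops used below are well posed and grow at most exponentially. The same holds in reversed time, with inflow and outflow exchanged.

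**(H2)** The interior equation is also well posed as an evolution in $x$. For any $L^p_{\rm loc}$ trace $\mathbf y(\cdot,0)$, its solution is $\mathbf y(\cdot,x)=\Phi_x\mathbf y(\cdot,0)$, and
$$\|y(t)\|_p\le C\|\mathbf y(\cdot,0)\|_{L^p(t-R,t+R)}.$$
For a solution defined only on $t>0$, these statements hold for $t>R$.

### 6.2 Reduction to an IDE

**Lemma 3.** *There is a real matrix $V$, invertible over $\mathcal E$, such that*
$$V\Delta=[I-\tilde A,-\tilde B],$$
*where $\tilde A,\tilde B$ are strictly causal with entries in $\mathcal E$. Moreover, $\det V$ is a nonzero multiple of $\delta_{T_-}$, where $T_-=\sum_{\lambda_j<0}\tau_j$.*

*Proof.* We factor $\Phi_1$ using a time-domain version of the Birkhoff and Beals–Coifman solutions [17].

Call a pair $(i,j)$ *admissible* if $i,j$ lie on the same edge or $j$ is a control index. Matrices supported on admissible pairs form an algebra containing $c$. For an admissible pair, $a_i-a_j$ is either identically zero or bounded away from zero. In the first case call the pair *resonant*. Resonance is an equivalence relation.

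Set $x_{ij}=0$ if $a_i\ge a_j$, and $x_{ij}=1$ if $a_i<a_j$. We seek a causal $\Psi(x)$, supported on admissible pairs, such that
$$\Psi_{ij}(x)=I_{ij}+\int_{x_{ij}}^x\delta_{\phi_{ij}(x,x')}\,(c\Psi)_{ij}(x')\,dx',\qquad \phi_{ij}(x,x')=\int_{x'}^x(a_i-a_j). \tag{9}$$
By the choice of $x_{ij}$, all the delays $\phi_{ij}$ in (9) are nonnegative.

Let $c^0$ be the resonant part of $c$, and solve $(\Psi^0)'=c^0\Psi^0$, $\Psi^0(0)=I$. The matrix $\Psi^0(x)$ is invertible and block diagonal for the resonance classes. Substituting $\Psi=\Psi^0(x)\delta_0+k(x,t)\,dt$ turns (9) into
$$k_{ij}(x,t)=k^0_{ij}(x,t)+\int_{x_{ij}}^x(ck)_{ij}\big(x',t-\phi_{ij}(x,x')\big)\,dx'.$$
For resonant pairs, $k^0_{ij}=0$. For the other pairs, $k^0_{ij}$ is the density of $\int_{x_{ij}}^x\delta_{\phi_{ij}}(c\Psi^0)_{ij}\,dx'$. It is bounded because $|a_i-a_j|$ is bounded away from zero.

Consider Borel functions vanishing for $t<0$, with norm $\sup e^{-\gamma x-rt}|k(x,t)|$. The integral operator has norm at most $C/\gamma$ on resonant entries and at most $Ce^\gamma/r$ on the others. Choosing $\gamma$ and then $r$ large makes it a contraction. This solves (9).

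For large $\operatorname{Re}s$, (9) gives $\partial_x\hat\Psi=-s(a\hat\Psi-\hat\Psi a)+c\hat\Psi$. Therefore
$$\Psi(1)S(1,0)=\Phi_1\Psi(0).$$

Let $U_0$ be the restriction of $\Psi(0)$ to $[0,2R+1]$. The entries of $U_0-I$ are bounded densities, and they vanish unless $a_i(0)<a_j(0)$. So $\det U_0=1$. Put
$$U_1=\Phi_1U_0S(1,0)^{-1}.$$
This measure has compact support, and
$$U_1-\Psi(1)=\Phi_1(U_0-\Psi(0))S(1,0)^{-1}$$
is a locally bounded density vanishing for $t<1$. Hence $U_1$ is $\Psi^0(1)$ plus a bounded causal density of compact support. By Liouville's formula, $\det U_1$ is a nonzero constant.

It follows that $U_0^{-1}$ and $U_1^{-1}$ are causal with entries in $\mathcal E$, and that their atomic parts are $I$ and $\Psi^0(1)^{-1}$. Their last $m$ rows are $[0,I]$. So the upper left $n\times n$ block $V_1$ of $U_1^{-1}$ is invertible over $\mathcal E$, with constant determinant.

By (8), row $j$ of $V_1\Delta z$ is
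$$(U_1^{-1}E_1z)_j-\delta_{\alpha_j(1)}(U_0^{-1}E_0z)_j,\qquad \alpha_j(1)=\operatorname{sign}(\lambda_j)\,\tau_j.$$
Multiply the rows with $\lambda_j<0$ by $-\delta_{\tau_j}$. All rows are then causal. The instantaneous term is $w_j$ if $\lambda_j<0$. If $\lambda_j>0$, it is $(\Psi^0(1)^{-1}E_1z)_j$, which involves only the $w_l$ resonant with $j$. So the atom at zero is $[M,0]$ with $M$ invertible. Multiplying by $M^{-1}$ gives $V$. ∎

### 6.3 End of the proofs

**(a)⇒(c).** The Hautus functions of $\Delta$ and $V\Delta$ agree up to a factor $Ce^{C|r|}$. So the IDE $w=\tilde Aw+\tilde Bu$ satisfies (a) of the theorem in question. Take its controller from Section 5 and feed it with $\bar w=(y_{\rm out},u)$.

The closed loop is well posed by (H1). By (H2) and (8), $V\Delta(y_{\rm out},u)=0$ after a fixed time. From then on, $(y_{\rm out},u)$ solves the closed-loop IDE. It therefore decays at rate $\omega'$, or vanishes after a fixed time. By (H2), so does $y$.

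**(b)⇒(a).** Let $\Pi_\pm$ project onto the components with $\pm\lambda_j>0$. Suppose $y$ solves (2) for all $t\in\mathbb R$, with boundary forcing $g=(K\Pi_+-\Pi_-)f$. Put $z=(y_{\rm out}+\Pi_+f,\,u)$. Then $y(\cdot,0)=y^0$ and $y(\cdot,1)=y^1-f$, so
$$\Delta z=f. \tag{10}$$
Given $f\in L^p(0,1)^n$, run this forced system from rest until time $1$, and then use the control from (b). By (H1), $z$ decays at a rate greater than $\omega$, or has compact support. Lemma 2 applies as in §5.1.

The implication (c)⇒(b) is immediate. ∎

## 7. Proof of Theorem C

For (1), write $A=A^\circ+KS$ with $S=\operatorname{diag}(\delta_{\tau_j})$. Column $j$ of $A^\circ$ is then carried by $(0,\tau_j)$. The implication (c)⇒(b) is trivial.

### 7.1 The implication (b)⇒(a)

Theorem B gives $\kappa>0$. Suppose $v^{\mathsf T}[K,B]=0$ for a real unit vector $v$. Let $T_1$ be a controllability time. By the open mapping theorem, any target $\psi$ is reached from rest with control and trajectory bounded by $C\|\psi\|_p$.

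*System (1).* Take $\psi=v\,1_{(-\varepsilon,0)}$. On $(T_1-\varepsilon,T_1)$ we have
$$1=v^{\mathsf T}w=v^{\mathsf T}A^\circ w.$$
Since $w_j$ vanishes on $(T_1-\tau_j,T_1-\varepsilon)$, only the part of column $j$ of $A^\circ$ on $(0,\varepsilon)\cup(\tau_j-\varepsilon,\tau_j)$ contributes. Its mass tends to zero with $\varepsilon$. Taking $L^p$ norms gives $\varepsilon^{1/p}\le o(1)\,\varepsilon^{1/p}$, a contradiction.

*System (2).* Let $\psi_j=v_j$ at the points within travel time $\varepsilon$ of the inflow end of component $j$, and $\psi_j=0$ elsewhere. Following the characteristics back to the boundary gives
$$\|y_{\rm in}-v\|_{L^p(T_1-\varepsilon,T_1)}\le C\varepsilon\Big(\sup_t\|y(t)\|_p+\|u\|_p\Big)\le C\varepsilon^{1+1/p}.$$
For small $\varepsilon$, this contradicts $v^{\mathsf T}y_{\rm in}=0$.

### 7.2 The implication (a)⇒(c)

Choose matrices $J_1,J_2$ with $KJ_1+BJ_2=I$.

**Step 1: solving backwards.** For (1), the equation $\Delta z=f$ holds if
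$$Sw=J_1e,\qquad u=J_2e,\qquad e=(I-A^\circ)w-f.$$
This is an equation for $Sw$ whose kernel $J_1(I-A^\circ)S^{-1}$ is carried by $(-\infty,0)$. It can therefore be solved backwards from any state, with at most exponential growth. For (2), impose
$$y_{\rm out}=J_1(y_{\rm in}-g),\qquad u=J_2(y_{\rm in}-g),$$
and use (H1) in reversed time.

This has two consequences. First, every state is the endpoint of a controlled trajectory of any prescribed duration.

Second, let $f\in L^p(0,1)^n$ and solve backwards from the zero state at time $1$, using (10) in the case of (2). We obtain a solution of $\Delta z=f$ supported in $(-\infty,1]$, with $e^{-\gamma t}z\in L^1$ for a fixed $\gamma<0$. Lemma 2 gives $\kappa(r)\ge ce^{-|r|}$ for $r\le\gamma$.

The bound (N) also holds for large positive $r$, because $\hat Q(s)\to I$; for (2), use Lemma 3. On compact intervals, it follows from the continuity and positivity of $\kappa$. So (N) holds on $\mathbb R$.

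**Step 2: controllability in some time.** By Theorem B, the system is null controllable in a time $T_0$ in every $L^p$. Given a target $\psi$, take a trajectory on $[-T_0,0]$ ending at $\psi$. Subtract a trajectory with the same initial state ending at $0$. This gives a control $u$, supported in $[-T_0,0]$, that steers rest to $\psi$ at time $0$.

**Step 3: reducing the time.** We use a division argument that goes back to Kamen [18]; see also [7]. We claim there are $T_\pm\ge0$ with $T_-+T_+=T$, and a scalar measure $q$ supported in $[-T_-,T_+]$, with two properties:

* $q$ has a locally finite inverse whose support is bounded on the left.
* If $h\in L^p(\mathbb R)^m$ has compact support in $(-\infty,-T_+]$, then the control $qh$ steers rest to the zero state at time $0$.

Granting this, take $h=1_{(-\infty,-T_+)}(q^{-1}u)$. The control
$$u-qh=q\,\big(1_{[-T_+,\infty)}(q^{-1}u)\big)$$
is supported in $[-T,0]$ and still reaches $\psi$. By linearity, (c) follows.

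*Proof of the claim for (1).* Take $q=\det Q$, $T_-=0$ and $T_+=T$. The response to $qh$ is $w=(\operatorname{adj}Q)Bh$. Row $j$ of $\operatorname{adj}Q$ is supported in $[0,T-\tau_j]$, so $w_j=0$ on $(-\tau_j,\infty)$.

*Proof of the claim for (2).* Take $T_\pm=\sum_{\pm\lambda_j>0}\tau_j$, and
$$\mathcal Q=\begin{pmatrix}\Delta\\ {[0,\ I]}\end{pmatrix},\qquad q=\det\mathcal Q.$$
By Lemma 3, $q$ is a nonzero multiple of $\delta_{-T_-}\det(I-\tilde A)$. This gives the lower bound on its support and the first property.

The $l$-th exterior power of $\Phi_x$ solves an equation of the same form as $\Phi_x$, with the $a_j$ replaced by sums over $l$ distinct indices. Each such sum is at most $\sum_j\max(a_j,0)$. By the Dyson series, every minor of $\Phi_1$ is therefore supported in $(-\infty,T_+]$. By (8) and Cauchy–Binet, the minors of $\mathcal Q$ are constant linear combinations of $\delta_0$ and the minors of $\Phi_1$. So $q$ and $\operatorname{adj}\mathcal Q$ are supported in $(-\infty,T_+]$.

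Now $z=(\operatorname{adj}\mathcal Q)\binom0h$ has compact support in $(-\infty,0]$, satisfies $\Delta z=0$, and has control component $qh$. By (H2) and (8), $\mathbf y=\Phi_xE_0z$ solves (2) and has compact support in time. Its outflow trace and control vanish for $t>0$. Backward uniqueness gives $y(0)=0$. ∎

## 8. Sharpness

By Theorem A, stabilizability at every rate is equivalent to $\kappa>0$ on $\mathbb R$. The next result shows that this implies finite-time stabilizability for point delays, but not for distributed delays. It also shows that Theorem D does not extend to all measures.

**Proposition 4.**

1. *If $\Delta\in\mathcal E^{n\times k}$ is purely atomic, then $\kappa>0$ on $\mathbb R$ implies (N).*
2. *Let $\mathcal D$ be the Fréchet space of real smooth functions supported in $[0,1]$. For $b$ in a dense $G_\delta$ subset of $\mathcal D$, the equation*
$$w(t)=\int_0^1w(t-\theta)\,d\theta+\int_0^1b(\theta)u(t-\theta)\,d\theta$$
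*is stabilizable at every rate, but is not null controllable in any $L^p$.*
3. *There are two compactly supported measures that satisfy (N) and do not generate the algebra of compactly supported measures.*

*Proof.* (1) Write $\Delta=\sum_j\Delta_j\delta_{\theta_j}$ and $\rho=e^{-r}$. The closure of $\{(e^{-i\sigma\theta_j})_j:\sigma\in\mathbb R\}$ is a subtorus, hence a semialgebraic set. The number $\kappa(r)$ is the minimum of $|v^*\sum_j\Delta_j\rho^{\theta_j}\zeta_j|$ over unit vectors $v$ and points $\zeta$ of this subtorus.

So $1/\kappa$, as a function of $\rho$, is definable in the real field with power functions. Miller [20] proved that every such function is bounded by a power of $\rho$ as $\rho\to\infty$. Applying this to both $\rho$ and $1/\rho$, and using continuity, gives (N).

(2) Here $\hat Q(s)=1-(1-e^{-s})/s$. By Hadamard's factorization theorem, it has infinitely many zeros $s_k$. They satisfy $e^{-\operatorname{Re}s_k}=|1-s_k|$. Hence $\operatorname{Re}s_k\to-\infty$ and $|\operatorname{Im}s_k|\to\infty$. Integration by parts shows that, for each $b\in\mathcal D$, $\hat b(s_k)$ decays faster than any power of $|s_k|$.

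Fix $\chi\in\mathcal D$ with $\int\chi=1$. The transform at $s_k$ of the function $2\chi(t)\operatorname{Re}(\zeta e^{s_kt})$ is
$$\zeta+\bar\zeta\,\hat\chi(2i\operatorname{Im}s_k).$$
As a real-linear function of $\zeta\in\mathbb C$, this tends to the identity. We can therefore cancel $\hat b(s_k)$ by a perturbation that tends to zero in $\mathcal D$ as $k\to\infty$. So the open sets
$$\{b:\ |\hat b(s_k)|<l^{-1}e^{-l|\operatorname{Re}s_k|}\text{ for some }k\},\qquad l=1,2,\dots,$$
are dense. The sets $\{b:\hat b(s_k)\ne0\}$ are also open and dense.

Let $b$ lie in all these sets. Then $\hat\Delta$ has rank one everywhere and $Q^a=1$, so $\kappa>0$. But (N) fails, since $\kappa(\operatorname{Re}s_k)\le|\hat b(s_k)|$. Theorems A and B give the conclusion.

(3) By the Wiener–Pitt phenomenon [21, §6.4], there is a noninvertible measure on $\mathbb R/\mathbb Z$ whose Fourier coefficients all have modulus at least $1$. Let $f_1$ be its lift to $[0,1)$, and let $f_2=\delta_0-\delta_1$.

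Then $|\hat f_1|\ge\frac12$ on discs of a fixed radius around the points of $2\pi i\mathbb Z$. Outside these discs, $|\hat f_2|$ is bounded away from zero. So (N) holds. An identity $f_1g_1+f_2g_2=1$, reduced modulo $\mathbb Z$, would invert the original measure. ∎
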